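\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frn{{\mathfrak n}}
\newcommand\frs{{\mathfrak s}}
\newcommand\frz{{\mathfrak z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[]{Eight-dimensional nilpotent Lie algebras with complex structure\\ and minimal center: a short proof of the classification}
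\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latorre, Ugarte and Villacampa determined the real nilpotent Lie algebras of dimension eight with one-dimensional center that carry a complex structure $J$. We give a short, self-contained proof of their theorem. It is based on the Jordan form of the derivation $\ad(Jc)$, where $c$ spans the center, and it reduces the isomorphism problem to elementary facts on binary quadratic and cubic forms.
\end{abstract}

\maketitle

\section{Introduction}

A complex structure on a nilpotent Lie algebra, NLA for short, turns every compact quotient of the corresponding simply connected group into a complex manifold. This is the main reason to ask which NLAs carry one. In dimension six the Lie algebras were found by Salamon \cite{S}, and the classification of their complex structures was completed in \cite{COUV}. In higher dimensions, a complex structure that preserves a non-zero subspace of the center descends to a smaller quotient. The remaining structures are called \emph{strongly non-nilpotent}, and in dimension eight they are exactly the complex structures on NLAs with one-dimensional center \cite{LUV-SnN}.

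These Lie algebras were classified by Latorre, Ugarte and Villacampa in \cite{LUV}. Their work has since been used in the study of the Fr\"olicher spectral sequence \cite{LUV-Fr} and of non-nilpotent complex structures in general \cite{LU}. The purpose of this paper is to give a simpler proof of their main result, which we state with the original labels (see Notation~\ref{notation}).

\begin{theorem}\label{main}
{\textbf{(Classification of nilpotent Lie algebras \cite[Theorem 1.1]{LUV})}}
An $8$-dimensional real NLA with $1$-dimensional center admits a complex structure if and only if it is isomorphic to one of the Lie algebras below. No two of these are isomorphic.
\begin{align*}
\frg_{1}^{\gamma} &= (0^5,\, 13+15+24,\, 14-23+25,\, 16+27+\gamma\!\cdot\! 34),\\
\frg_2^{\alpha} &= (0^4,\, 12,\, 13+15+24,\, 14-23+25,\, 16+27+\alpha\!\cdot\! 34),\quad \alpha\in\R,\\
\frg_3^{\gamma} &= (0^4,\,12,\,13+\gamma\!\cdot\! 15+25,\, 15+24+\gamma\!\cdot\! 25,\, 16+27),\\
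\frg_4^{\alpha,\beta} &= (0^4,\,12,\, 15+(\alpha\!+\!1)\!\cdot\! 24,\,(\alpha\!-\!1)\!\cdot\! 14-23+(\beta\!-\!1)\!\cdot\! 25,\,16+27+34-2\!\cdot\! 45),\\
&\qquad \alpha\neq0,\ \beta>0,\quad\text{or}\quad \alpha>0,\ \beta=0,\\
\frg_5 &= (0^4,\,2\!\cdot\! 12,\,14-23,\,13+24,\,16+27+35),\\
\frg_6 &= (0^4,\,2\!\cdot\! 12,\,14+15-23,\,13+24+25,\,16+27+35),\\
\frg_7 &= (0^5,\,15,\,25,\,16+27+34),\\
\frg_8 &= (0^4,\,12,\,15,\,25,\,16+27+34),\\
\frg_9^{\gamma} &= (0^3,\, 13,\, 23,\, 35,\, \gamma\!\cdot\! 12-34,\, 16+27+45),\\
\frg_{10}^{\gamma} &= (0^3,\, 13,\, 23,\, 14+25,\, 15+24,\, 16+ \gamma\!\cdot\! 25 +27),\\
\frg_{11}^{\alpha, \beta} &= \big(0^3,\, 13,\, 23,\, 14+25-35,\, \alpha \!\cdot\! 12+15+24+34,\, 16+27-45-\beta(2\!\cdot\! 25 + 35)\big),\\
&\qquad (\alpha,\beta)=(0,0),\ (1,0),\quad\text{or}\quad \alpha\geq0,\ \beta=1,\\
\frg_{12}^{\gamma} &= (0^2,\, 12,\, 13,\, 23,\, 14+25,\, 15+24,\, 16+27+ \gamma\!\cdot\! 25).
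\end{align*}
In every case $\gamma\in\{0,1\}$.
\end{theorem}

The proof in \cite{LUV}, which is the only one we know of, starts from complex structure equations obtained in \cite{LUV-SnN} by a case-by-case study of the ascending central series. It classifies the complex structures up to equivalence and passes to the real Lie algebras through tables of changes of basis. The algebras are then told apart by Casimir invariants, Betti numbers and computations with the entries of a general isomorphism. For $\frg_{11}^{\alpha,\beta}$ that computation is carried out in \cite{LUV-complex}.

We use none of these steps, and need nothing beyond Engel's theorem and linear algebra. Let $c$ span the center. The derivation $D=\ad(Jc)$ is complex linear and has only two possible Jordan forms. In both cases its kernel, or that of its square, is an ideal of codimension two, and this leads to a partition into three classes (Section~\ref{sec:classes}). In Section~\ref{sec:normal} we find a real normal form for the bracket in each class. Section~\ref{sec:iso} solves the isomorphism problem, with the following outcome:
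\begin{itemize}
\item Class 1 gives $\frg_1^\gamma,\ldots,\frg_8$. Apart from the last four, these algebras are described by pairs of binary quadratic forms, and their continuous parameters come from the eigenvalues of a $2\times2$ matrix.
\item Class 2 gives $\frg_{10}^\gamma$ and $\frg_{12}^\gamma$, which are described by two commuting operators with a cyclic vector.
\item Class 3 gives $\frg_9^\gamma$ and $\frg_{11}^{\alpha,\beta}$, which are described by a binary cubic and a vector in the plane.
\end{itemize}
The classification of the complex structures themselves, also obtained in \cite{LUV}, is not needed for Theorem~\ref{main} and is not reproved here.

Some of our starting points are known. That $\ad(Jc)$ commutes with $J$, and that nilpotency restricts its image, is used in \cite[Section 3.1]{LUV-SnN}. The existence of some $J$-invariant ideal of codimension two is due to Salamon \cite{S}. Arguments that combine the Nijenhuis condition with nilpotency on small subspaces, as in Lemma~\ref{plane}, can be found in \cite{R} and \cite{LUV-SnN}. We prove everything we use.

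\section{A partition of the complex structures}\label{sec:classes}

\noindent In this section we introduce the derivation $D$ and define the three classes.

\medskip
Let $\frg$ be a real NLA. We denote its center by $\frz$ and its second center by $\frz_2=\{X\mid [X,\frg]\subseteq\frz\}$. A complex structure on $\frg$ is an endomorphism $J$ with $J^2=-\mathrm{Id}$ and
\begin{equation}\label{nij}
[X,Y]+J[JX,Y]+J[X,JY]-[JX,JY]=0\qquad (X,Y\in\frg).
\end{equation}
Giving $J$ is the same as giving a complex subalgebra $\frh$ such that $\frg_\C=\frh\oplus\bar\frh$, namely $\frh=\{X-iJX\mid X\in\frg\}$.

\begin{notation}\label{notation}
{\rm In Theorem~\ref{main}, a term $\lambda\cdot ij$ in the $k$-th entry means that $de^k$ contains $\lambda\, e^{ij}=\lambda\,e^i\wedge e^j$, and $0^m$ stands for $m$ zero entries. After changing the sign of all basis vectors, we may and do read it as saying that $[e_i,e_j]$ has coefficient $\lambda$ on $e_k$. We write iterated brackets as products: $Xu=[X,u]$, $XYu=[X,[Y,u]]$, $X^2u=[X,[X,u]]$, and so on.}
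\end{notation}

\begin{lemma}\label{plane}
Let $\frs$ be a $J$-invariant subalgebra of $\frg$, let $L$ be a $J$-invariant plane, and let $P$ be a subspace with $L\cap(P+JP)=0$. If $P$ and $P\oplus L$ are stable under $\ad\frs$, then $[\frs,L]\subseteq P$.
\end{lemma}

\begin{proof}
By Engel's theorem there are $0\neq v\in L$ and $\lambda\in\frs^*$ such that $[X,v]\in P$ and $[X,Jv]\in\lambda(X)v+P$ for all $X\in\frs$. Modulo $P+JP$, the identity \eqref{nij} for $X$ and $v$ reads $\lambda(X)Jv-\lambda(JX)v\equiv0$. Hence $\lambda=0$.
\end{proof}

\begin{corollary}\label{codim2}
A $J$-invariant subalgebra $\frn$ of codimension $2$ contains $[\frg,\frg]$.
\end{corollary}

\begin{proof}
The lemma with $\frs=P=\frn$ shows that $\frn$ is an ideal, and a $2$-dimensional NLA is abelian.
\end{proof}

From now on $\dim\frg=8$ and $\frz=\R c$. Given a complex structure $J$, we put
$$
t=Jc,\qquad T=c-it\in\frh,\qquad H=\langle c,t\rangle,\qquad D=\ad t .
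$$
Since $\frh$ contains no non-zero real vector, it contains no non-zero central vector.

\begin{proposition}\label{jordan}
The derivation $D$ commutes with $J$, and $\im D\cap H=0$. Moreover:
\begin{itemize}
\item[(i)] as an endomorphism of $(\frg,J)\cong\C^4$, $D$ has Jordan blocks of sizes $(2,1,1)$ or $(3,1)$;
\item[(ii)] if $\frn=\ker D$ in the first case and $\frn=\ker D^2$ in the second, then $\frn$ is a $J$-invariant ideal of codimension $2$ containing $[\frg,\frg]$ and $H$;
\item[(iii)] for every $Z\in\frh$ one has $Zt,\,Z^2t\in\frh$ and $Z^3t=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Taking $X=c$ in \eqref{nij} gives $JD=DJ$. So $\im D\cap H$ is $J$-invariant, and if it were non-zero it would contain $t$. But $[t,X]=t$ is impossible, because $\ad X$ is nilpotent.

(i) Choose a $J$-invariant complement of $H$ containing $\im D$. It is $D$-stable and has complex dimension $3$. As $D$ is nilpotent, non-zero and kills $H$, the claim follows.

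(ii) By Corollary~\ref{codim2} we only need $\frn$ to be a subalgebra, which is clear in the first case. In the second case, Leibniz's rule gives $0=D^4[X,Y]=6[D^2X,D^2Y]$, so $\im D^2$ is abelian. If $X,Y\in\frn$, then $DX,DY\in\im D\cap\ker D=\im D^2$, and thus $D^2[X,Y]=2[DX,DY]=0$.

(iii) For $k\geq1$ we have $Z^kt=iZ^kT$. The vector $T$ lies in the $3$-dimensional space $\frh\cap\frn_\C$, on which $\ad Z$ acts nilpotently.
\end{proof}

Fix $x\notin\frn$, and put $y=Jx$ and $Z=x-iy\in\frh$. Note that $Zt\neq0$.

\begin{definition}
{\rm We say that $J$ is in \emph{Class 1} if $D^2=0$ and $Z^2t=0$, in \emph{Class 2} if $D^2=0$ and $Z^2t\neq0$, and in \emph{Class 3} if $D^2\neq0$.}
\end{definition}

We denote by $\fra$ the center of $\frn$. It is an ideal of $\frg$, on which $\frg$ acts through the abelian quotient $\frg/\frn$. In Classes 1 and 2 we have $t\in\fra$, so \emph{the operators $x,y,Z,\bar Z$ commute when applied to $t$}.

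\section{Normal forms for the bracket}\label{sec:normal}

\noindent In this section we describe the Lie algebras that underlie each class. We begin with two models. In both of them $E$ is a real plane with basis $x,y$, the letters $X,Y$ denote elements of $E$, and the brackets not listed are zero.

\medskip
For the first model, let $U$ be a $3$-dimensional space. Take $v\in U$, $\sigma\in\bigwedge^2U^*$, and a linear map $u\mapsto\varphi_u$ from $U$ to the bilinear forms on $E$. On $E\oplus U\oplus E^*\oplus\R c$ we set
\begin{equation}\label{model1}
[x,y]=v,\qquad [X,u]=\varphi_u(X,\cdot),\qquad [u,u']=\sigma(u,u')\,c,\qquad [X,w]=w(X)\,c,
\end{equation}
for $u,u'\in U$ and $w\in E^*$. The only non-trivial instance of the Jacobi identity is the one for $x,y,u$, which says that
\begin{equation}\label{skew}
\varphi_u(y,x)-\varphi_u(x,y)=\sigma(v,u).
\end{equation}
So the Lie algebra is determined by $\sigma$, $v$ and the symmetric part $S\colon U\to\mathrm{Sym}^2E^*$ of $\varphi$. We denote it by $\frg(S,\sigma,v)$.

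\begin{definition}\label{adm}
{\rm The triple $(S,\sigma,v)$ is \emph{admissible} if
\begin{itemize}
\item[(a)] there is $t\in U$ such that $\sigma(t,\cdot)=0$ and $S_t$ is (positive or negative) definite, and
\item[(b)] either $\rank S=3$, or $\rank S=1$ and $\sigma\neq0$.
\end{itemize}}
\end{definition}

For the second model, let $\omega$ be the area form on $E$ with $\omega(x,y)=1$, and let $E_1,E_2$ be copies of $E$, with elements $X_1,X_2$. Take $v\in E$, $\kappa\in\R$, and bilinear maps $B\colon E\times E\to E$ and $b\colon E\times E\to\R$. On $E\oplus E_1\oplus E_2\oplus\R t\oplus\R c$ we set
\begin{equation}\label{model3}
\begin{gathered}
{}[t,X]=X_1,\qquad [t,X_1]=X_2,\qquad [X,Y_2]=-[X_1,Y_1]=\omega(X,Y)\,c,\\
[X,Y_1]=B(X,Y)_2+b(X,Y)\,c,\qquad [x,y]=v_2+\kappa\,c .
\end{gathered}
\end{equation}
The Jacobi identity for $t,x,y$ says that $B$ and $b$ are symmetric. For $x,y,X_1$ it says that $\omega(x,B(y,X))=\omega(y,B(x,X))$. The other instances hold automatically. Thus $\omega(\cdot,B(\cdot,\cdot))$ is totally symmetric, and $B$ is determined by the binary cubic
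$$
f(X)=\omega(X,B(X,X)).
$$
When $b=0$ and $\kappa=0$ we denote the Lie algebra by $\frg(f,v)$. A \emph{non-real zero} of $f$ is a zero in $E_\C$ that is not a multiple of a real vector.

\begin{theorem}\label{normal}
{\textbf{(Normal forms)}}
Let $J$ be a complex structure on an $8$-dimensional NLA $\frg$ with $1$-dimensional center.
\begin{itemize}
\item[(i)] If $J$ is in Class 1, then $\frg\cong\frg(S,\sigma,v)$ for an admissible triple.
\item[(ii)] If $J$ is in Class 2, then $\frg\cong\frg_{10}^\gamma$ or $\frg\cong\frg_{12}^\gamma$, with $\gamma\in\{0,1\}$.
\item[(iii)] If $J$ is in Class 3, then $\frg\cong\frg(f,v)$, where $f$ has a non-real zero (the case $f=0$ is included).
\end{itemize}
Conversely, all these Lie algebras admit complex structures.
\end{theorem}

The three parts, each with its converse, are proved in the next three subsections.

\subsection{Study of Class 1}

The equation $Z^2t=0$ means that $x^2t=y^2t$ and $xyt=0$. The vector $Z\bar Zt=2x^2t$ is killed by $Z$, $\bar Z$ and $\frn$, so it is central. It is non-zero, since otherwise $Zt\in\frh$ would be central. Put $E=\langle x,y\rangle$ and $W=\im D=\langle xt,yt\rangle$. Then the bracket $E\times W\to\R c$ identifies $W$ with $E^*$, and $M=W\oplus H$ is a $J$-invariant ideal contained in $\fra$.

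\begin{lemma}\label{class1}
One has $[\frn,\frn]\subseteq\frz$ and $[\frg,\frn]\subseteq W\oplus\frz$.
\end{lemma}

\begin{proof}
Lemma~\ref{plane}, with $\frs=\frg$ and $P=M$, gives $[\frg,\frn]\subseteq M\subseteq\fra$. Hence, for $u,u'\in\frn$ and $X\in\frg$, we have $[X,[u,u']]=[[X,u],u']+[u,[X,u']]=0$. This is the first claim. Now write $[X,u]\equiv\tau(X,u)\,t$ modulo $W\oplus\frz$. As $[x,y]\in\frn$, modulo $\frz$ we get
$$
0\equiv[[x,y],u]=xyu-yxu\equiv\tau(y,u)\,xt-\tau(x,u)\,yt .
$$
Thus $\tau(x,u)=\tau(y,u)=0$, which proves the second claim.
\end{proof}

Since $W\cong E^*$, the subspace $\{u\in\frn\mid[E,u]\subseteq W\}$ is a complement of $W$ in $\frn$. It contains $c$ and $t$, and we write it as $U\oplus\frz$ with $t\in U$. Adding elements of $M$ to $x$ and $y$ does not change their action on $\frn$, while it changes $[x,y]$ by an arbitrary element of $W\oplus\frz$. So we can arrange that $[x,y]\in U$, and then the brackets take the form \eqref{model1}. Here $S_u(X,X)\,c=X^2u$ for every $u\in\frn/(W\oplus\frz)\cong U$.

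Condition (a) of Definition~\ref{adm} holds for the vector $t=Jc$. To check (b), take $u\in\frn\setminus M$, so that $t,u,Ju$ give a basis of $\frn/(W\oplus\frz)$. By Lemma~\ref{class1},
$$
[Z,u-iJu]\in\frh\cap(W\oplus\frz)_\C=\C\,Zt .
$$
Applying $Z$ once more, we obtain $S_u(Z,Z)=i\,S_{Ju}(Z,Z)$. Now $Q\mapsto Q(Z,Z)$ maps $\mathrm{Sym}^2E^*$ onto $\C$ with kernel $\R S_t$, and we have just seen that the image of $S(U)$ is $0$ or $\C$. Hence $S$ has rank $1$ or $3$. In the first case $\sigma\neq0$, for otherwise $\ker S$ would be central.

\smallskip
Conversely, let $(S,\sigma,v)$ be admissible. Choose the basis $x,y$ so that $S_t=\pm\mathrm{Id}$, and put $Z=x-iy$ and $\ell=[Z,t]=S_t(Z,\cdot)$. Then $\ell$ spans the annihilator of $Z$ in $E^*_\C$. There is $V\in U_\C$ such that $S_V(Z,Z)=0$ and $V,\bar V,t$ is a basis of $U_\C$. Indeed, in rank $3$ take $S_V=\ell^2$, and note that $S_t$ is a multiple of $\ell\bar\ell$. In rank $1$ take $V=u-iu'$ for a basis $u,u'$ of $\ker S$. The form $[Z,V]=\varphi_V(Z,\cdot)$ vanishes at $Z$, so it is a multiple of $\ell$. Therefore $\frh=\langle Z,V,\ell,c-it\rangle$ is a subalgebra, and $\frg_\C=\frh\oplus\bar\frh$. This proves part~(i).

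\subsection{Study of Class 2}

Now $Z^2t\neq0=Z^3t$, so $T,Zt,Z^2t$ is a basis of $\frh\cap\frn_\C$. Hence $c,t,Zt,\bar Zt,Z^2t,\bar Z^2t$ is a basis of $\frn_\C$. All these vectors lie in $\fra_\C$, so $\frn$ is abelian. The vector $Z^2t\in\frh$ is killed by $Z$ and is not central, so $\bar ZZ^2t\neq0$.

Expand the real vector $Z\bar Zt$ in this basis:
$$
Z\bar Zt=\rho\,t+\mu\,Zt+\bar\mu\,\bar Zt+\theta\,Z^2t+\bar\theta\,\bar Z^2t+\rho' c .
$$
Applying $Z^2$ gives $\rho\,Z^2t+\bar\mu\,\bar ZZ^2t+\bar\theta\,\bar Z^2Z^2t=0$. As $\bar Z$ is nilpotent, the non-zero vectors $\bar Z^jZ^2t$ are independent, whence $\rho=\mu=0$. Applying $Z$ instead now gives $Z^2\bar Zt=\bar\theta\,Z\bar Z^2t$. These two vectors are conjugate and non-zero, so $|\theta|=1$. After multiplying $Z$ by a square root of $\theta$ we have $\theta=1$, that is, $(3y^2-x^2)t\in\frz$.

Put $e_1=x$ and $e_2=\sqrt3\,y$. From $(e_2^2-e_1^2)t\in\frz$ we get $e_1e_2^2t=e_1^3t$ and $e_2^3t=e_1^2e_2t$. On the other hand, the imaginary part of $Z^3t=0$ reads $e_2^3t=9\,e_1^2e_2t$. Thus
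$$
e_1^2e_2t=e_2^3t=0,\qquad e_1e_2^2t=e_1^3t .
$$
It follows that $e_1^3t$ is central. It is non-zero, since $\bar ZZ^2t$ is a multiple of it. So $e_2^2t=e_1^2t+\gamma\,e_1^3t$ for some $\gamma\in\R$. If $\gamma\neq0$, multiplying $e_1$ and $e_2$ by $\gamma$ makes $\gamma=1$. The six vectors
$$
e_3=t,\quad e_4=e_1t,\quad e_5=e_2t,\quad e_6=e_1^2t,\quad e_7=e_1e_2t,\quad e_8=e_1^3t
$$
span $\frn$, and the last five span $[\frg,\frn]$. By adding elements of $\frn$ to $e_1$ and $e_2$ we can therefore arrange that $[e_1,e_2]=\nu t$. If $\nu=0$, the brackets are those of $\frg_{10}^\gamma$. Otherwise we replace $t$ by $\nu t$ and obtain those of $\frg_{12}^\gamma$.

\smallskip
Conversely, in $\frg_{10}^\gamma$ and $\frg_{12}^\gamma$ the ideal $\langle e_3,\ldots,e_8\rangle$ is abelian. For $Z=e_1-\frac{i}{\sqrt3}e_2$ we find
$$
Ze_3=e_4-\tfrac{i}{\sqrt3}\,e_5,\qquad Z^2e_3=\tfrac23\,e_6-\tfrac{2i}{\sqrt3}\,e_7-\tfrac\gamma3\,e_8,\qquad Z^3e_3=0 .
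$$
So $\frh=\langle Z,\,e_8-ie_3,\,Ze_3,\,Z^2e_3\rangle$ defines a complex structure. This proves part (ii).

\subsection{Study of Class 3}

Write $X_1=DX$ and $X_2=D^2X$, and put $W=\im D^2$. By Proposition~\ref{jordan} we have $\frn=\im D\oplus H$ and $\ker D=W\oplus H$. Since $D^2$ kills $[\frg,\frg]$,
\begin{equation}\label{leibniz}
[X_2,Y]+2[X_1,Y_1]+[X,Y_2]=0\qquad(X,Y\in\frg).
\end{equation}
Replacing $Y$ by $Y_1$, or $X$ by $X_1$, gives $[X_2,Y_1]+2[X_1,Y_2]=0=2[X_2,Y_1]+[X_1,Y_2]$. Hence $[X_1,Y_2]=0$, and so $W\subseteq\fra$. As $\fra\subseteq\ker D$ and $t\notin\fra$, we conclude that $\fra=W\oplus\frz$. Lemma~\ref{plane}, with $\frs=\frg$, $P=\frz$ and $L=W$, then yields $[\frg,W]\subseteq\frz$.

Let $E$ be any complement of $\frn$, so that $\frg=E\oplus E_1\oplus E_2\oplus H$ with $E_2=W$. For $X,Y\in E$ write $[X,Y_2]=\omega(X,Y)\,c$. The form $\omega$ is non-zero, because $W$ is not central. By \eqref{leibniz} we have $[X_1,Y_1]\in\frz$, so
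$$
D[X,Y_1]=[X_1,Y_1]+[X,Y_2]\in\frz\cap\im D=0 .
$$
Thus $[X_1,Y_1]=-\omega(X,Y)\,c$, the form $\omega$ is skew-symmetric, and $[X,Y_1]\in\ker D=\R t\oplus\fra$. Now $[X,Y_1]=-XYt$, and the operator $\ad X\circ\ad Y$ is nilpotent on $\frg/\fra$ by Engel's theorem. Hence $[X,Y_1]\in\fra$.

It remains to consider $[x,y]\in\frn$, where $x,y$ is now a basis of $E$ with $\omega(x,y)=1$. The Jacobi identity gives $[[x,y],X_1]\in[\frg,\fra]=\frz$, so $[x,y]$ has no component along $t$. Moreover,
\begin{equation}\label{shift}
[x+\lambda t,\,y+\mu t]=[x,y]+\lambda\,y_1-\mu\,x_1 .
\end{equation}
We may therefore choose $E$ so that $[x,y]\in\fra$, and then the brackets take the form \eqref{model3}.

\begin{lemma}\label{change}
In a Lie algebra given by \eqref{model3}, replace each $X\in E$ by $X'=X+(AX)_1+r(X)$, where $A\colon E\to E$ and $r\colon E\to E_2\oplus\R c$ are linear. Then the brackets keep their form, $B$ is unchanged, and
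$$
b'(X,Y)=b(X,Y)+\omega(X,AY)+\omega(Y,AX),\qquad v'=v+B(x,Ay)-B(y,Ax).
$$
One can choose $A$ and $r$ so that $b'=0$ and $\kappa'=0$.
\end{lemma}

\begin{proof}
We have $X'_1=X_1+(AX)_2$ and $X'_2=X_2$, and the formulas follow by substitution. Every bilinear form on $E$ can be written as $\omega(\cdot,A\,\cdot)$, so we can achieve $b'=0$. The term $r$ only contributes $[x,r(y)]-[y,r(x)]$ to $[x',y']$, and this is an arbitrary multiple of $c$.
\end{proof}

Thus $\frg\cong\frg(f,v)$. Take $X\in E$ and $X'=X+\lambda t+u$, with $u\in E_1\oplus\fra$. From \eqref{model3} we obtain successively
$$
X't\equiv-X_1 \pmod{\fra},\qquad X'^2t\equiv-B(X,X)_2-\lambda X_2\pmod{\frz},\qquad X'^3t=-f(X)\,c .
$$
The same holds after complexification. By Proposition~\ref{jordan}\,(iii), the $E_\C$-component of $Z$ is a zero of $f$. It is non-real, because $Z$ and $\bar Z$ are independent modulo $\frn_\C$.

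\smallskip
Conversely, let $Z\in E_\C$ be a non-real zero of $f$. Then $\omega(Z,B(Z,Z))=0$, so in $\frg(f,v)$ the bracket $[Z,Z_1]=B(Z,Z)_2$ is a multiple of $Z_2$. Hence $\frh=\langle Z,Z_1,Z_2,c-it\rangle$ defines a complex structure. This completes the proof of Theorem~\ref{normal}.

\section{Classification of the Lie algebras}\label{sec:iso}

\noindent In this section we deduce Theorem~\ref{main} from Theorem~\ref{normal}. Table~\ref{tab:inv} collects some characteristic ideals of the normal forms, which are read off directly from the brackets. In each case the center is the last summand of $\frz_2$ (respectively $\langle e_8\rangle$). For the first row one uses that $X\mapsto[X,t]\in E^*$ is injective on $E$, and that $\ker S\cap\ker\sigma=0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
$\frg$ & $[\frg,\frg]$ & $\frz_2$\\
\hline\hline
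$\frg(S,\sigma,v)$ & $\R v\oplus E^*\oplus\R c$ & $\ker\varphi\oplus E^*\oplus\R c$\\
\hline
$\frg_{10}^\gamma$ & $\langle e_4,\ldots,e_8\rangle$ & $\langle e_6,e_7,e_8\rangle$\\
\hline
$\frg_{12}^\gamma$ & $\langle e_3,\ldots,e_8\rangle$ & $\langle e_6,e_7,e_8\rangle$\\
\hline
$\frg(f,v)$ & $E_1\oplus E_2\oplus\R c$ & $E_2\oplus\R c$\\
\hline
\end{tabular}
\medskip
\caption{Characteristic ideals of the normal forms}\label{tab:inv}
\end{table}

Class 1 is the only one with $\dim[\frg,\frg]\leq4$. In the other two classes the centralizer of $\frz_2$ is the ideal $\frn$, which is abelian in Class 2 and non-abelian in Class 3. So Lie algebras of different classes are never isomorphic, and we can treat the classes separately.

\subsection{Classification of NLAs in Class 1}

The algebras $\frg_1^\gamma,\ldots,\frg_8$ are already written in the form \eqref{model1}. Here $x=e_1$, $y=e_2$, $U=\langle e_3,e_4,e_5\rangle$, $c=e_8$, and $e_6,e_7$ is the basis of $E^*$ dual to $x,y$. Writing $S=\left(\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right)$ with $p,q,r\in U^*$, we list their triples in Table~\ref{tab:triples}. Its last two columns are explained below.

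\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\renewcommand{\tabcolsep}{4pt}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
$\frg$ & $(p,\,q,\,r)$ & $\sigma$ & $v$ & $K$ & $N$\\
\hline\hline
$\frg_1^\gamma$ & $(e^3+e^5,\ e^4,\ e^5-e^3)$ & $\gamma e^{34}$ & $0$ & $\frac\gamma2\,\mathrm{Id}$ & $0$\\
\hline
$\frg_2^\alpha$ & $(e^3+e^5,\ e^4,\ e^5-e^3)$ & $\alpha e^{34}$ & $e_5$ & $\frac\alpha2\,\mathrm{Id}$ & $\mathrm{Id}$\\
\hline
$\frg_3^\gamma$ & $(e^3+\gamma e^5,\ e^5,\ e^4+\gamma e^5)$ & $0$ & $e_5$ & $0$ & $\left(\begin{smallmatrix}\gamma&1\\1&\gamma\end{smallmatrix}\right)$\\
\hline
$\frg_4^{\alpha,\beta}$ & $(e^5,\ \alpha e^4,\ (\beta-1)e^5-e^3)$ & $e^{34}-2e^{45}$ & $e_5$ & $\frac1\alpha\diag(1,\beta+1)$ & $\diag(1,\beta-1)$\\
\hline\hline
$\frg_5$ & $(e^4,\ 0,\ e^4)$ & $e^{35}$ & $2e_5$ & &\\
\hline
$\frg_6$ & $(e^4+e^5,\ 0,\ e^4+e^5)$ & $e^{35}$ & $2e_5$ & &\\
\hline
$\frg_7$ & $(e^5,\ 0,\ e^5)$ & $e^{34}$ & $0$ & &\\
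\hline
$\frg_8$ & $(e^5,\ 0,\ e^5)$ & $e^{34}$ & $e_5$ & &\\
\hline
\end{tabular}
\medskip
\caption{The triples of the Lie algebras in Class 1}\label{tab:triples}
\end{table}

\begin{proposition}\label{iso1}
The triples in Table~\ref{tab:triples} are admissible. For every admissible triple, $\frg(S,\sigma,v)$ is isomorphic to exactly one of $\frg_1^\gamma,\ldots,\frg_8$.
\end{proposition}

\begin{proof}
By \eqref{skew}, $\ker\varphi=\{u\in\ker S\mid\sigma(v,u)=0\}$. Hence $\dim\frz_2=3$ if $\rank S=3$, and $\dim\frz_2\geq4$ if $\rank S=1$. So the rank is an invariant of the Lie algebra.

\smallskip
\noindent$\bullet$ Let $\rank S=1$. Then $U=\ker S\oplus\R t$, and $\sigma$ is non-degenerate on $\ker S$. Take $x,y$ with $S_t=\pm\mathrm{Id}$, and write $v=v_0+\nu t$ with $v_0\in\ker S$. We rescale $t$ so that $\nu\in\{0,1\}$, and then $c$ so that $S_t=\mathrm{Id}$. Finally we pick a basis $u,u'$ of $\ker S$ with $\sigma(u,u')=1$ and $v_0\in\{0,u\}$. This shows that the Lie algebra depends only on which of $v_0$ and $\nu$ vanish. Both conditions are invariant: $v_0=0$ if and only if $\dim\frz_2=5$, and $\nu=0$ if and only if $[\frg,\frg]\subseteq\frz_2$. The four possibilities are realized by $\frg_7$ (both vanish), $\frg_8$ (only $v_0$ does), $\frg_5$ (only $\nu$ does) and $\frg_6$ (neither does). One takes $t=e_5$ in the first two and $t=e_4$ in the last two.

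\smallskip
\noindent$\bullet$ Let $\rank S=3$. Define $k\in U$ by $\sigma=\iota_k(p\wedge q\wedge r)$, and put
$$
K=S_k,\qquad N=S_v .
$$
Since $S$ identifies $U$ with the space of symmetric $2\times2$ matrices, the pair $(K,N)$ determines the triple. If $\sigma\neq0$, its kernel is $\R k$. So the triple is admissible if and only if $K$ is zero or definite. The values of $K$ in Table~\ref{tab:triples} follow from $p\wedge q\wedge r=2e^{345}$ for $\frg_1^\gamma$ and $\frg_2^\alpha$, and from $p\wedge q\wedge r=\alpha e^{345}$ and $k=(e_5-2e_3)/\alpha$ for $\frg_4^{\alpha,\beta}$. All of them are zero or definite.

The centralizer of $\frz_2$ is $\frn=U\oplus\frz_2$. Therefore $E\cong\frg/\frn$ and $U\cong\frn/\frz_2$ are intrinsic, and the bracket induces $S$, $\sigma$ and $v$ on these quotients. The only choices are those of $x,y$ and $c$. Let us change $x,y$ by a matrix $g$ of determinant $\delta$, and replace $c$ by $\lambda c$. Then $S$, $\sigma$, $v$ become $\lambda^{-1}g^{\top}Sg$, $\lambda^{-1}\sigma$, $\delta v$, and $p\wedge q\wedge r$ is multiplied by $\delta^3\lambda^{-3}$. Thus two triples give isomorphic Lie algebras if and only if their pairs are related by
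\begin{equation}\label{action}
K'=\lambda\,\delta^{-3}\,g^{\top}Kg,\qquad N'=\lambda^{-1}\delta\;g^{\top}Ng .
\end{equation}

If $K=0$, we are classifying $N$ up to congruence and a non-zero factor. It is zero, definite, indefinite or of rank one, and these cases give $\frg_1^0$, $\frg_2^0$, $\frg_3^0$ and $\frg_3^1$, respectively.

If $K$ is definite, we use \eqref{action} to make $K=\mathrm{Id}$. A rotation then makes $N$ diagonal, with its entries in either order. Moreover, \eqref{action} implies $\adj(K')N'=g^{-1}\adj(K)N\,g$, where $\adj$ denotes the adjugate matrix. So the two real eigenvalues of $\adj(K)N$ form a complete invariant. They are
$$
0,\ 0\ \text{ for }\frg_1^1,\qquad\quad \frac\alpha2,\ \frac\alpha2\ \text{ for }\frg_2^\alpha\ (\alpha\neq0),\qquad\quad \frac{\beta+1}\alpha,\ \frac{\beta-1}\alpha\ \text{ for }\frg_4^{\alpha,\beta}.
$$
Every unordered pair of real numbers occurs exactly once. Indeed, the pair $m\pm n$ with $n>0$ requires $|\alpha|=1/n$ and $\beta=m\alpha$, and these equations have exactly one solution in the range allowed in Theorem~\ref{main}.
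\end{proof}

\subsection{Classification of NLAs in Class 2}

\begin{proposition}\label{iso2}
The Lie algebras $\frg_{10}^0$, $\frg_{10}^1$, $\frg_{12}^0$, $\frg_{12}^1$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
The dimension of $[\frg,\frg]$ separates $\frg_{10}^\gamma$ from $\frg_{12}^{\gamma'}$. The abelian ideal $\frn$ is characteristic, and $\frg/\frn$ acts on it, so there is a canonical map $\mathrm{Sym}^2(\frg/\frn)\to\mathrm{End}(\frn)$. As $e_3$ generates the module $\frn$, the rank of this map is the dimension of
$$
\langle e_1^2e_3,\ e_1e_2e_3,\ e_2^2e_3\rangle=\langle e_6,\ e_7,\ e_6+\gamma e_8\rangle,
$$
which equals $2+\gamma$.
\end{proof}

\subsection{Classification of NLAs in Class 3}

\begin{lemma}\label{cubic}
The Lie algebras $\frg(f,v)$ and $\frg(f',v')$ are isomorphic if and only if a linear automorphism of $E$ takes $f$ and $v$ to non-zero multiples of $f'$ and $v'$.
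\end{lemma}

\begin{proof}
Choosing another basis of $E$, and rescaling $c$ to keep $\omega(x,y)=1$, multiplies $f$ and $v$ by non-zero factors. Replacing $(t,x,y,c)$ by $(\lambda t,\mu x,\mu y,\lambda^2\mu^2c)$ multiplies their coefficients by $\mu/\lambda$ and $\mu/\lambda^2$, and these two factors are arbitrary. So the condition is sufficient.

For the converse, suppose that $t',E',c'$ is a second presentation of $\frg=\frg(f,v)$, with data $(f',v')$. The ideals $\frz_2$, $\frn$ and $[\frg,\frg]$ are the same for both presentations. Hence $t'\in\frn\setminus[\frg,\frg]$, and after a rescaling as above $t'\in t+E_1+\frz_2$. An inner automorphism $\exp(\ad X)$ removes the $E_1$-component of $t'$, and a second one $\exp(\ad Y_1)$ removes its $E_2$-component. So we may assume that $\ad t'=\ad t$.

The complement $E'$ of $\frn$ consists of vectors $X'=X+\lambda(X)t+(AX)_1+r(X)$, with $\lambda\in E^*$ and $A,r$ as in Lemma~\ref{change}. Since $[E',E']\subseteq\frz_2$, formula \eqref{shift} forces $\lambda=0$. Since $b=b'=0$, Lemma~\ref{change} shows that $\omega(\cdot,A\,\cdot)$ is skew-symmetric, that is, $A$ is a scalar. As $B$ is symmetric, the same lemma shows that $f$ and $v$ are unchanged in the basis $x',y'$.
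\end{proof}

\begin{proposition}\label{iso3}
Each of $\frg_9^\gamma$ and $\frg_{11}^{\alpha,\beta}$ is isomorphic to some $\frg(f,v)$ where $f$ has a non-real zero. Every such $\frg(f,v)$ is isomorphic to exactly one of them.
\end{proposition}

\begin{proof}
In both families take $x=e_1$, $y=e_2$ and $t=-e_3$, so that $x_1=e_4$ and $y_1=e_5$. In $\frg_9^\gamma$ we have $x_2=e_7$ and $y_2=-e_6$. With $c=-e_8$ this gives $\frg_9^\gamma=\frg(0,\gamma x)$.

In $\frg_{11}^{\alpha,\beta}$ we have $x_2=-e_7$ and $y_2=e_6+\beta e_8$. With $c=e_8$ the brackets have the form \eqref{model3}, where
$$
[x,x_1]=y_2-\beta c,\qquad [x,y_1]=[y,x_1]=-x_2,\qquad [y,y_1]=y_2-3\beta c,\qquad [x,y]=-\alpha x_2 .
$$
The cubic is $f_0(\xi x+\eta y)=\xi(\xi^2+3\eta^2)$. Lemma~\ref{change}, with $Ax=\frac\beta2\,y$ and $Ay=-\frac{3\beta}2\,x$, removes $b$ and gives
$$
\frg_{11}^{\alpha,\beta}\cong\frg(f_0,\,-\alpha x-2\beta y).
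$$

Now let $f$ have a non-real zero, and apply Lemma~\ref{cubic}. If $f=0$, it only matters whether $v$ vanishes, and we get $\frg_9^0$ and $\frg_9^1$. Otherwise $f$ is the product of a real linear form and a definite quadratic form. Completing the square, we may assume that $f=f_0$. A linear map preserving $f_0$ up to a factor preserves both $\xi$ and $\xi^2+3\eta^2$ up to factors, so these maps are exactly the matrices $\diag(\lambda,\pm\lambda)$. Up to them, $v$ is exactly one of $0$, $-x$ and $-\alpha x-2y$ with $\alpha\geq0$. These are the values $(\alpha,\beta)=(0,0)$, $(1,0)$ and $(\alpha,1)$ of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{normal}, an $8$-dimensional NLA with $1$-dimensional center admits a complex structure if and only if it is isomorphic to one of the normal forms. Normal forms of different classes are not isomorphic. Propositions~\ref{iso1}, \ref{iso2} and \ref{iso3} show that the list in Theorem~\ref{main} consists of exactly one representative of each isomorphism class of normal forms.
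\end{proof}

\end{document}
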